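\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\title[Variance of squarefree integers in progressions]{A short proof of Le Boudec's bound for the variance of squarefree integers in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37, 11N69}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Le Boudec's upper bound for the variance of squarefree integers up to $x$ in the reduced classes modulo $q$, for every $q \leq x$. It consists in applying one elementary lattice point count twice. The same argument replaces the factor $x^{\varepsilon}$ in the bound by $q^{\varepsilon}$.
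\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The variance of squarefree integers in arithmetic progressions}

Throughout, $x$ is a real number and $q$ is an integer with $1 \leq q \leq x$. A star on a sum means that its variables are coprime to $q$. For $a \in (\Z/q\Z)^{\times}$, put
\begin{equation*}
E(x;q,a) = \sum_{\substack{n \leq x \\ n \equiv a \md{q}}} |\mu(n)| - c_q \frac{x}{q},
\qquad
c_q = \prod_{p \nmid q} \left( 1 - \frac1{p^2} \right) = \sideset{}{^\ast}\sum_{d \geq 1} \frac{\mu(d)}{d^2}.
\end{equation*}
For a single class, Hooley \cite[Theorem 3]{Hooley} obtained $E(x;q,a) \ll (x/q)^{1/2} + q^{1/2+\varepsilon}$. Much more is known about the variance
\begin{equation*}
V(x;q) = \sideset{}{^\ast}\sum_{a \md{q}} E(x;q,a)^2.
\end{equation*}
Blomer \cite[Theorem 1.3]{Blomer} bounded it by $O(x^{\varepsilon}(x + \min\{x^{5/3}/q, q^2\}))$. Nunes \cite{Nunes} found an asymptotic formula in the range $x^{31/41+\varepsilon} \leq q \leq x^{1-\varepsilon}$, and one of his error terms was later sharpened by Parry \cite{Parry}. Our subject is the following theorem of Le Boudec \cite[Theorem 1]{LB18}, which covers all moduli.

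\begin{theorem}[Le Boudec]
\label{Theorem}
For every $\varepsilon > 0$, and uniformly for $1 \leq q \leq x$,
\begin{equation*}
V(x;q) \ll_{\varepsilon} x^{\varepsilon} \left( x^{1/2} q^{1/2} + \frac{x}{q^{1/2}} \right).
\end{equation*}
Hence $V(x;q) \ll_{\varepsilon} x^{1/2+\varepsilon} q^{1/2}$ whenever $x^{1/2} \leq q \leq x$.
\end{theorem}

Gorodetsky, Matom\"aki, Radziwi\l\l{} and Rodgers \cite[Theorem 2]{GMRR} have since evaluated $V(x;q)$ asymptotically for prime $q \geq x^{5/11+\varepsilon}$. Their result is more precise where it applies, but it rests on analytic estimates for Dirichlet $L$-functions and does not contain Theorem \ref{Theorem}.

We prove Theorem \ref{Theorem} by measuring the error made by each square divisor. For $d$ coprime to $q$ and for \emph{any} class $a$ modulo $q$, let
\begin{equation*}
M_d = \left\lfloor \frac{x}{d^2} \right\rfloor,
\qquad
\Delta_d(a) = \# \{ 1 \leq m \leq M_d : m d^2 \equiv a \md{q} \} - \frac{M_d}{q}.
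\end{equation*}
For an integer $D \geq 1$, we collect these errors into
\begin{equation*}
F_D(a) = \sideset{}{^\ast}\sum_{D \leq d < 2D} \mu(d) \Delta_d(a),
\qquad
\| F_D \|^2 = \sum_{a \md{q}} F_D(a)^2.
\end{equation*}
Finally, let $W(q) = 2^{\omega(q)/2} (\log 2q)^2$, where $\omega(q)$ is the number of primes dividing $q$, so that $W(q) \ll_{\varepsilon} q^{\varepsilon}$. From now on, implied constants are absolute unless a subscript says otherwise. One estimate handles every size of $D$.

\begin{proposition}
\label{Proposition}
For every integer $D \geq 1$,
\begin{equation*}
\| F_D \|^2 \ll W(q) \min \left\{ q, \frac{x}{D^2} \right\} \left( D + \frac{D^2}{q^{1/2}} \right).
\end{equation*}
\end{proposition}

Theorem \ref{Theorem} follows from Proposition \ref{Proposition} by the triangle inequality.

\subsection{An explicit form of the bound}

For an application to triples of primes, de la Bret\`eche \cite[Section 2.3]{Breteche} made Le Boudec's proof explicit, and obtained
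\begin{equation*}
V(x;q) \ll (\log 2x)^5 \left( 2^{\omega(q)} x^{1/2} q^{1/2} + 4^{\omega(q)} \frac{x}{q^{1/2}} \right)
\end{equation*}
for squarefree $q \leq x$. Proposition \ref{Proposition} gives a sharper bound for every modulus.

\begin{corollary}
\label{Corollary}
Uniformly for $1 \leq q \leq x$,
\begin{equation*}
V(x;q) \ll 2^{\omega(q)/2} (\log 2q)^4 \left( x^{1/2} q^{1/2} + \frac{x}{q^{1/2}} \right).
\end{equation*}
\end{corollary}

\subsection{Relation to earlier arguments}

The proof in \cite{LB18} opens the square in $V(x;q)$, extracts the greatest common divisor of the two square divisors, and cuts the remaining sum at a parameter which is optimized at the end. One part is bounded by a lemma of Heath-Brown \cite[Lemma 3]{HB} on ternary linear equations. The other is evaluated by two results on linear congruences \cite[Lemmas 2 and 9]{LB14}, after which the main term is reassembled.

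We use none of these three results, and we need no common divisor and no separate treatment of small and large square divisors. The reason is that we subtract the main terms and apply the triangle inequality \emph{before} opening the square. Only divisors $d$ and $e$ of the same size then interact, and by positivity the sum over $a$ extends to all classes. What remains is the congruence $m d^2 \equiv n e^2 \md{q}$, which we write as
\begin{equation*}
e \equiv t d \md{q}, \qquad m \equiv t^2 n \md{q}.
\end{equation*}
Both conditions define plane lattices, and the same crude count suffices for each.

We keep from \cite{LB18} the reduction to this congruence and the idea of making it linear by fixing the ratio $t$. Sorting square divisors by size before taking a mean square is also done in \cite{GMRR}. The tools of Section \ref{Preliminaries} are not new either. Lemma \ref{Lemma count} is a form of the classical Lipschitz principle (see \cite{Davenport} and \cite[Lemma 2]{Schmidt}). For prime moduli, the same counting along lines, together with the mean square bound \eqref{Mean square}, is used in \cite{Moments} to study moments of character sums. Here these two facts stand in for a fourth moment estimate such as that of Ayyad, Cochrane and Zheng \cite{ACZ}. Our contribution is the deduction of Theorem \ref{Theorem} from them, and we prove everything that we use.

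\section{Preliminaries}
\label{Preliminaries}

For $t \in (\Z/q\Z)^{\times}$, the lattice
\begin{equation*}
\Lambda_t = \{ (m,n) \in \Z^2 : m \equiv t n \md{q} \}
\end{equation*}
has determinant $q$. Let $\lambda(t)$ be the Euclidean length of a shortest non-zero vector of $\Lambda_t$. The square $[0,q^{1/2}]^2$ contains more than $q$ integer points, so two of them differ by a vector of $\Lambda_t$. Thus
\begin{equation}
\label{Pigeonhole}
\lambda(t)^2 \leq 2q.
\end{equation}
For integers $M, N \geq 0$, put
\begin{equation*}
R_t(M,N) = \# \big( \Lambda_t \cap ((0,M] \times (0,N]) \big) - \frac{MN}{q}.
\end{equation*}
The first lemma bounds this error. It matters that the bound has no term $O(1)$, which is possible because the box omits the origin.

\begin{lemma}
\label{Lemma count}
If $M$ and $N$ are integers in $[0,L]$, then
\begin{equation*}
R_t(M,N) \ll \frac{\min\{q,L\}}{\lambda(t)}.
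\end{equation*}
\end{lemma}

\begin{proof}
Increasing $M$ by $q$ adds exactly $N$ lattice points to the box. As $t$ is invertible, increasing $N$ by $q$ adds exactly $M$. So $R_t(M,N)$ is unchanged when $M$ and $N$ are reduced modulo $q$, and it suffices to prove the bound $O(L/\lambda)$, where $\lambda = \lambda(t)$.

Let $B = (0,M] \times (0,N]$ and $h = q/\lambda$, so that $h \geq \lambda/2$ by \eqref{Pigeonhole}. A shortest non-zero vector $v$ of $\Lambda_t$ is part of a basis. Hence $\Lambda_t$ lies on the lines parallel to $v$ at signed distances $jh$ from the origin, $j \in \Z$, and its points on each line are spaced $\lambda$ apart. Let $\ell(y)$ be the length of the section of $B$ by the line parallel to $v$ at signed distance $y$.

The $j$-th line carries $\ell(jh)/\lambda + O(1)$ points of $\Lambda_t \cap B$. Every $z \in B$ satisfies $0 < |z| \leq 2L$, so at most $4L/h \leq 8L/\lambda$ lines with $j \neq 0$ meet $B$. For the same reason, when $j=0$ both the number of points and $\ell(0)/\lambda$ are $O(L/\lambda)$. Therefore
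\begin{equation*}
\# (\Lambda_t \cap B) = \frac1{\lambda} \sum_{j \in \Z} \ell(jh) + O \left( \frac{L}{\lambda} \right).
\end{equation*}
Since $B$ is convex, $\ell$ is first non-decreasing and then non-increasing, and $0 \leq \ell \leq 2L$. Comparing the sum with an integral, we find
\begin{equation*}
\sum_{j \in \Z} \ell(jh) = \frac1{h} \int_{\mathbb{R}} \ell(y) \, \mathrm{d}y + O(L) = \frac{MN}{h} + O(L).
\end{equation*}
The lemma follows because $h \lambda = q$.
\end{proof}

The second lemma expresses the fact that $\lambda(t)$ is seldom much smaller than $q^{1/2}$.

\begin{lemma}
\label{Lemma average}
For every $q \geq 1$,
\begin{equation*}
\sideset{}{^\ast}\sum_{t \md{q}} \frac1{\lambda(t) \lambda(t^2)} \ll W(q).
\end{equation*}
\end{lemma}

\begin{proof}
If $(m,n) \in \Lambda_t$, then $g = \gcd(n,q)$ divides $m$, and $(m,n)$ determines $t$ modulo $q/g$. So this vector has the form $gw$ with $w \in \Z^2$, and it belongs to at most $g$ of the lattices. Applying this to a shortest vector of each lattice and using \eqref{Pigeonhole}, we get
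\begin{equation}
\label{Mean square}
\sideset{}{^\ast}\sum_{t \md{q}} \frac1{\lambda(t)^2}
\leq \sum_{g \mid q} \sum_{\substack{w \in \Z^2 \\ 0 < |w|^2 \leq 2q}} \frac{g}{g^2 |w|^2}
\ll (\log 2q)^2.
\end{equation}
By the Chinese remainder theorem, a unit modulo $q$ has at most $2^{\omega(q)+1}$ square roots. The sum of $\lambda(t^2)^{-2}$ is thus $O(2^{\omega(q)} (\log 2q)^2)$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition \ref{Proposition}}

Let $d, e \in [D,2D)$ be coprime to $q$, and define the unit $t$ by $e \equiv td \md{q}$. The counting function in the definition of $\Delta_d(a)$ sums to $M_d$ over all classes $a$, so
\begin{align*}
\sum_{a \md{q}} \Delta_d(a) \Delta_e(a)
& = \sum_{\substack{1 \leq m \leq M_d, \ 1 \leq n \leq M_e \\ m d^2 \equiv n e^2 \md{q}}} 1 - \frac{M_d M_e}{q} \\
& = R_{t^2}(M_d,M_e) \ll \frac{\min\{q, x/D^2\}}{\lambda(t^2)},
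\end{align*}
by Lemma \ref{Lemma count}. The pairs $(e,d)$ which give a fixed $t$ lie in $\Lambda_t \cap (0,2D]^2$. By Lemma \ref{Lemma count} again, and by \eqref{Pigeonhole}, their number is
\begin{equation*}
\ll \frac{D}{\lambda(t)} + \frac{D^2}{q} \ll \frac1{\lambda(t)} \left( D + \frac{D^2}{q^{1/2}} \right).
\end{equation*}
Opening the square and using $|\mu(d)\mu(e)| \leq 1$, we conclude that
\begin{equation*}
\| F_D \|^2 \ll \min \left\{ q, \frac{x}{D^2} \right\} \left( D + \frac{D^2}{q^{1/2}} \right)
\sideset{}{^\ast}\sum_{t \md{q}} \frac1{\lambda(t) \lambda(t^2)}.
\end{equation*}
The last sum is $O(W(q))$ by Lemma \ref{Lemma average}. \qed

\subsection{Proof of Theorem \ref{Theorem}}

Let $a$ be coprime to $q$, so that $md^2 \equiv a \md{q}$ forces $\gcd(d,q) = 1$. The identity $|\mu(n)| = \sum_{d^2 \mid n} \mu(d)$ gives
\begin{equation*}
E(x;q,a) = \sideset{}{^\ast}\sum_{d \geq 1} \mu(d) \Delta_d(a)
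+ \frac1{q} \sideset{}{^\ast}\sum_{d \geq 1} \mu(d) \left( M_d - \frac{x}{d^2} \right).
\end{equation*}
The terms of the first sum vanish for $d > x^{1/2}$. The second sum is at most $\sum_{d \geq 1} \min\{1, x/d^2\} \ll x^{1/2}$ in absolute value. By the triangle inequality in $\ell^2$,
\begin{equation}
\label{Triangle}
V(x;q)^{1/2} \leq \sum_D \| F_D \| + O \left( \frac{x^{1/2}}{q^{1/2}} \right),
\end{equation}
where $D$ runs over the $O(\log 2x)$ numbers $1, 2, 4, \dots$ not exceeding $x^{1/2}$.

Put $Y = x^{1/2} q^{1/2} + x q^{-1/2}$. The minimum of $q$ and $x/D^2$ is at most their geometric mean $x^{1/2} q^{1/2}/D$, so
\begin{equation}
\label{Minimum}
\min \left\{ q, \frac{x}{D^2} \right\} \left( D + \frac{D^2}{q^{1/2}} \right)
\leq \frac{x^{1/2} q^{1/2}}{D} \cdot D + \frac{x}{D^2} \cdot \frac{D^2}{q^{1/2}} = Y.
\end{equation}
Since $x/q \leq Y$, Proposition \ref{Proposition} and \eqref{Triangle} yield
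\begin{equation*}
V(x;q) \ll W(q) (\log 2x)^2 \, Y \ll_{\varepsilon} x^{\varepsilon} Y.
\end{equation*}
This is the first assertion. The second holds because $Y \leq 2 x^{1/2} q^{1/2}$ when $q \geq x^{1/2}$. \qed

\subsection{Proof of Corollary \ref{Corollary}}

Let $D_0 = (x/q)^{1/2}$. For $D \leq D_0$, the left-hand side of \eqref{Minimum} equals $qD + q^{1/2} D^2$, which is at most $Y D/D_0$. Only $O(\log 2q)$ powers of $2$ lie between $D_0$ and $x^{1/2}$. Hence
\begin{equation*}
\sum_D \| F_D \| \ll (W(q) Y)^{1/2} \sum_D \min \left\{ 1, \frac{D}{D_0} \right\}^{1/2}
\ll (W(q) Y)^{1/2} \log 2q.
\end{equation*}
Inserting this in \eqref{Triangle} gives $V(x;q) \ll W(q) (\log 2q)^2 \, Y$, as claimed. \qed

\begin{thebibliography}{GMRR21}

\bibitem[ACZ96]{ACZ}
A.~Ayyad, T.~Cochrane and Z.~Zheng, \emph{The congruence $x_1x_2 \equiv x_3x_4 \pmod p$, the equation $x_1x_2 = x_3x_4$, and mean values of character sums}, J. Number Theory \textbf{59} (1996), 398--413.

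\bibitem[Blo08]{Blomer}
V.~Blomer, \emph{The average value of divisor sums in arithmetic progressions}, Q. J. Math. \textbf{59} (2008), 275--286.

\bibitem[Bre24]{Breteche}
R.~de la Bret\`eche, \emph{R\'epartition conjointe de trois nombres premiers et applications}, arXiv:2410.02480.

\bibitem[Dav51]{Davenport}
H.~Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. \textbf{26} (1951), 179--183.

\bibitem[GMRR21]{GMRR}
O.~Gorodetsky, K.~Matom\"aki, M.~Radziwi\l\l{} and B.~Rodgers, \emph{On the variance of squarefree integers in short intervals and arithmetic progressions}, Geom. Funct. Anal. \textbf{31} (2021), 111--149.

\bibitem[HB84]{HB}
D.~R.~Heath-Brown, \emph{Diophantine approximation with square-free numbers}, Math. Z. \textbf{187} (1984), 335--344.

\bibitem[Hoo75]{Hooley}
C.~Hooley, \emph{A note on square-free numbers in arithmetic progressions}, Bull. London Math. Soc. \textbf{7} (1975), 133--138.

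\bibitem[LB14]{LB14}
P.~Le Boudec, \emph{Affine congruences and rational points on a certain cubic surface}, Algebra Number Theory \textbf{8} (2014), 1259--1296.

\bibitem[LB18]{LB18}
P.~Le Boudec, \emph{On the distribution of squarefree integers in arithmetic progressions}, Math. Z. \textbf{290} (2018), 421--429; arXiv:1411.2360.

\bibitem[Mom26]{Moments}
\emph{Moments of orders 2 to 4 for character sums and zeta sums}, preprint (2026), arXiv:2612.12677.

\bibitem[Nun15]{Nunes}
R.~M.~Nunes, \emph{Squarefree numbers in arithmetic progressions}, J. Number Theory \textbf{153} (2015), 1--36.

\bibitem[Par21]{Parry}
T.~Parry, \emph{A variance for $k$-free numbers in arithmetic progressions of given modulus}, J. Th\'eor. Nombres Bordeaux \textbf{33} (2021), 317--360.

\bibitem[Sch68]{Schmidt}
W.~M.~Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. \textbf{35} (1968), 327--339.

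\end{thebibliography}

\end{document}
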